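\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bn}[1]{\|#1\|_{\square}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Long Chains of Primes]{Arbitrarily Long Chains of Primes in Almost All Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

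\begin{abstract}
Van der Poorten asked whether, in some base, one can append digits to a prime forever and obtain a prime at each step. We settle the finite form of this question: chains of any prescribed length exist in almost all bases. More precisely, for every $k$ the number of right-truncatable primes with $k$ digits in base $b$ is asymptotic to $b^k/(k!(\log b)^k)$ as $b$ tends to infinity in a set of density one. For left-truncatable primes we prove the corresponding formula uniformly for $k\le(\log b)^{1/9}$. These are integer analogues of the Chou--Cohen theorem on consecutive irreducible polynomials over finite fields, and they are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Each of the primes
$$
7,\ 73,\ 739,\ 7393,\ 73939,\ 739391,\ 7393913,\ 73939133
$$
after the first arises from its predecessor by appending a decimal digit. We call such a sequence, in any base $b$, a \emph{chain}. The last term of a chain that starts from a one-digit prime is a \emph{right-truncatable} prime. A \emph{left-truncatable} prime has no zero digit and remains prime as its digits are deleted one at a time from the left. Van der Poorten \cite{vdP} asked whether some base admits an infinite chain. A probabilistic model of Angell and Godwin \cite{AG} predicts that the longest right- and left-truncatable primes in base $b$ have about $eb/\log b$ and $eb^2/(\varphi(b)\log b)$ digits, respectively. So chains should be finite in each base, but arbitrarily long when the base varies. This paper concerns the second prediction.

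Its polynomial counterpart is known. Mullen and Shparlinski \cite[Problem 31]{MS} asked for the largest $N$ for which there are $u_0,\ldots,u_N\in\mathbb F_q^*$ such that $u_0+\cdots+u_nX^n$ is irreducible for all $1\le n\le N$. Chou and Cohen \cite{CC} showed that $N$ can exceed $\log q/(2\log\log q)$ for large $q$. Their proof also shows that there are
\begin{equation}\label{eq:CC}
q^{N+1}/N!+O_N(q^{N+1/2})
\end{equation}
such sequences. This is pointed out by G\'omez-P\'erez, Ostafe and Sha \cite{GOS}, who obtained further upper and lower bounds and proposed studying integer analogues.

Over the integers, where the Riemann Hypothesis is not available, less is known. For a fixed base, Dubickas \cite{Dub} studied congruence obstructions to infinite chains, and G\'omez-P\'erez and Shparlinski \cite{GS} gave upper bounds and a heuristic count for left-truncatable primes. Kuperberg and Lal\'in \cite{KL} predict that, for each $k$, every large base has a $k$-digit number with $k$ prime left truncations. Under the Generalized Riemann Hypothesis they evaluate the correlation of two such truncations.

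The difficulty is that the $k$-th term of a chain starting below $b$ must lie in an interval $[pb,pb+b)$, which has length about $x^{1/k}$ at height $x$. Under the Riemann Hypothesis, almost all intervals of this length contain primes. Unconditionally, the prime number theorem in almost all intervals of length $x^{\theta}$ is known for $\theta>2/15$, by Guth and Maynard \cite{GM}, and this counts right-truncatable primes for $k\le7$. Jia's lower bound \cite{Jia} for $\theta>1/20$ gives their existence for $k\le19$. Any fixed smaller exponent again gives a bounded range of $k$. Left-truncatable primes lead in the same way to progressions with moduli as large as $x^{1-1/k}$. To our knowledge, it has not been proved before that truncatable primes of either kind can be arbitrarily long, even if the base may be chosen freely.

We use the symbols $O$, $o$ and $\ll$ in their usual sense, and ``almost all'' refers to natural density. We write $\e(x)=\exp(2\pi ix)$, denote by $\|x\|$ the distance from $x$ to $\Z$, and use $\E$ for averages and expectations. We put $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise. The letter $B$ denotes a large integer, and $\cL=\log B$.

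\subsection{Our results and methods}
We study two counting functions:
\begin{itemize}
\item $R_k(b)$: the number of right-truncatable primes with $k$ digits in base $b$;
\item $L_k(b)$: the number of left-truncatable primes with $k$ digits in base $b$.
\end{itemize}
Section~\ref{sec:prel} contains the tools that we need. In Sections~\ref{sec:unif} and~\ref{sec:right} we prove our main result, Theorem~\ref{thm:right}. It gives a set of bases of density one along which, for every fixed $k$,
\begin{equation}\label{eq:R}
R_k(b)=(1+o(1))\frac{b^k}{k!(\log b)^k}.
\end{equation}
This is the integer analogue of \eqref{eq:CC}. In particular, \emph{there are arbitrarily long chains of primes}.

The proof does not show that almost all intervals of length $x^{1/k}$ contain primes. It shows instead that irregularities in such intervals, if there are any, are uncorrelated with the chains. A chain has the form $\fl{\xi b},\ldots,\fl{\xi b^k}$, so on a logarithmic scale it is an arithmetic progression with difference $\log b$. These differences are very sparse. However, a typical $b$ is a product of $k+1$ large factors, which makes $\log b$ a sum of $k+1$ independent variables. The Cauchy--Schwarz inequality then bounds the error in \eqref{eq:R} by a box norm whose sides are logarithms of ratios of primes. Cancellation in $\sum p^{i\tau}$ lets us replace these sides, one at a time, by short intervals. We arrive at a Gowers norm of the primes in intervals of length $x^{2/5}$, where the exponent no longer depends on $k$. That norm is small by a theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}.

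Our use of a sieve majorant in the Cauchy--Schwarz step follows Green and Tao \cite{GT}, and the extraction of prime factors from a typical integer is familiar from the work of Matom\"aki and Radziwi\l\l\ \cite{MR}. The replacement of one variable at a time was suggested by Viola's theorem \cite{Vio} on sums of small-bias distributions.

In Section~\ref{sec:left} we prove, by a different and more classical argument, that for almost all $b$ and uniformly for $1\le k\le(\log b)^{1/9}$,
$$
L_k(b)=(1+o(1))\left(\frac{b}{\varphi(b)}\right)^{k-1}\frac{b^k}{k!(\log b)^k};
$$
see Theorem~\ref{thm:left}. That argument is related to the large sieve for power moduli \cite{Zhao} and to variance estimates for sparse moduli \cite{BW}.

We do not decide whether an infinite chain exists in a fixed base. This and other problems are listed in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

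For a finitely supported $g:\Z\to\R$ and an interval $I$, the Gowers norms are defined by
$$
\|g\|_{U^s(\Z)}^{2^s}=\sum_{n\in\Z,\ h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}g(n+\omega\cdot h),
\qquad
\|g\|_{U^s(I)}=\frac{\|g\one_I\|_{U^s(\Z)}}{\|\one_I\|_{U^s(\Z)}}.
$$
The second definition makes sense for any $g$. For $w\ge2$, let $W$ be the product of the primes up to $w$, and put $\Lambda_w(n)=\frac{W}{\varphi(W)}\one_{\gcd(n,W)=1}$. The deepest result we use is \cite[Theorem 1.3(i)]{MRSTT}, in the following form.

\begin{lemma}\label{lem:gowers}
Fix an integer $s\ge1$ and $A,\eps>0$. There is $w$ such that, for all sufficiently large $X$ and any $H\in[X^{7/20},X^{1/2}]$, we have
$$
\|\vartheta-\Lambda_w\|_{U^s((x,x+H])}\le\eps
$$
for all $x\in[X,2X]$ outside a set of measure $O(X(\log X)^{-A})$.
\end{lemma}

The theorem in \cite{MRSTT} is stated for the von Mangoldt function. Passing to $\vartheta$ changes the norm by $o(1)$, because $(x,x+H]$ contains $O(\log X)$ proper prime powers, while $\|\one_{(x,x+H]}\|_{U^s(\Z)}^{2^s}$ has order $H^{s+1}$.

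The next bound is a standard consequence of the Vinogradov--Korobov zero-free region. It follows from \cite[Lemma 2]{MR} by partial summation.

\begin{lemma}\label{lem:VK}
Fix $A,C\ge1$. For $2\le P\le|\tau|\le P^C$, the average of $p^{i\tau}$ over the primes $p\in(P,2P]$ is $O((\log P)^{-A})$.
\end{lemma}

We also need a majorant for the primes.

\begin{lemma}\label{lem:selberg}
For $D\ge2$ there are real numbers $\gamma_d$, $1\le d\le D^2$, with $\sum\gamma_d/d=1$ and $\sum|\gamma_d|\le D^3$, such that $\nu(n)=\sum_{d\mid n}\gamma_d$ satisfies $\nu(n)\ge1/2$ for all $n$, and $\nu(p)\ge\frac12\log D$ for all primes $p>D$.
\end{lemma}

\begin{proof}
Let $\lambda_d$, $d\le D$, be Selberg's weights; see \cite[Section 3.2]{MV}. They satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum\lambda_d\lambda_{d'}/\mathrm{lcm}(d,d')=1/G$, where $G=\sum_{d\le D}\mu^2(d)/\varphi(d)$ lies in $[\log D,D]$. Take $\nu(n)=\frac12+\frac G2(\sum_{d\mid n}\lambda_d)^2$.
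\end{proof}

The correlations of $\nu$ will be computed with the help of a bound for small values of polynomials.

\begin{lemma}\label{lem:small}
Fix $n,m,C\ge1$, and let $0<\eta\le1$. Let $y_1,\ldots,y_n$ be independent random variables in $[1,C]$, each of which lies in any given interval of length $2\eta$ with probability at most $\kappa$. Suppose that a real polynomial $\Phi$ has degree at most $m$ in each variable and a coefficient of absolute value at least $A>0$. Then, with probability at least $1-nm\kappa$,
$$
|\Phi(y_1,\ldots,y_n)|\gg A\eta^{nm}.
$$
\end{lemma}

\begin{proof}
For $n=1$ write $\Phi(y)=a\prod(y-z_i)$, so that $A\le2^m|a|\prod\max\{1,|z_i|\}$. Outside $m$ intervals of length $2\eta$ we have $|y-z_i|\ge\eta$ for all $i$. For such $y\in[1,C]$ we get $|y-z_i|\ge\eta\max\{1,|z_i|\}/(2C)$, and the claim follows. For $n>1$, regard $\Phi$ as a polynomial in $y_n$. Apply the induction hypothesis to a coefficient that contains the large term, and then apply the case $n=1$.
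\end{proof}

The following is a version of the weighted generalised von Neumann inequality; compare \cite[Appendices B and C]{GT} and \cite{CFZ}. Let $\Omega$ be a probability space and $\cX=\cX_0\times\cdots\times\cX_k$ a product of non-empty finite sets. Choose $z\in\Omega$ and $x,x^{(0)},x^{(1)}\in\cX$ independently, the last three uniformly. For $\omega\in\{0,1\}^{k+1}$ put $x^{(\omega)}=(x_0^{(\omega_0)},\ldots,x_k^{(\omega_k)})$.

\begin{lemma}\label{lem:GvN}
For $0\le i\le k$, let $g_i,\nu_i$ be bounded measurable real functions on $\Omega\times\cX$ that do not depend on $x_i$, with $|g_i|\le\nu_i$. Let $0<\eps\le1$. Suppose that the product of any subfamily of the factors
$$
\nu_i(z,x^{(\omega)}),\qquad 0\le i\le k,\quad \omega_i=0,
$$
has expectation within $\eps$ of $1$. Then
$$
\Big|\E\prod_{i=0}^kg_i(z,x)\Big|^{2^k}\ll_k\E\prod_{\omega:\ \omega_0=0}g_0(z,x^{(\omega)})+\eps^{1/2}.
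$$
\end{lemma}

\begin{proof}
We suppress $z$. Let $\Gamma_l$ be the set of $\omega$ supported in $\{1,\ldots,l\}$, and put
$$
S_l=\E\prod_{\omega\in\Gamma_l}\Big(g_0(x^{(\omega)})\prod_{i>l}g_i(x^{(\omega)})\Big)\cdot\prod_{i=1}^l\ \prod_{\omega\in\Gamma_l,\ \omega_i=0}\nu_i(x^{(\omega)}).
$$
We have to bound $S_0$. In $S_{l-1}$ the factors $g_l$ do not depend on $x_l$. Taking the average over $x_l$ inside, and applying the Cauchy--Schwarz inequality with the weight $\prod_{\omega\in\Gamma_{l-1}}\nu_l(x^{(\omega)})$, we obtain $S_{l-1}^2\le2S_l$. Hence $|S_0|^{2^k}\ll_kS_k$.

Write $S_k=\E\,UZ$, where $U$ is the product of the factors $g_0$, and $Z$ is the average over $x_0$ of the product of the other factors. Let $V=\prod_{\omega\in\Gamma_k}\nu_0(x^{(\omega)})$, so that $|U|\le V$. By hypothesis, each of $\E V$, $\E VZ$ and $\E VZ^2$ is within $\eps$ of $1$. Thus
$$
|S_k-\E U|^2\le\E V\cdot\E V(Z-1)^2\le8\eps,
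$$
as required.
\end{proof}

The last lemma is used only in Section~\ref{sec:left}. Let $c_q(n)$ be the Ramanujan sum, and let
$$
\Psi_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q(n)
$$
be the approximation to $\vartheta$ used by Heath-Brown \cite{HB}.

\begin{lemma}\label{lem:exp}
Let $Q=\exp(c\sqrt{\cL})$, where $c>0$ is a sufficiently small absolute constant. There is at most one exceptional modulus $q_1=q_1(B)$, which is the conductor of a real primitive character and tends to infinity with $B$, such that the following holds. For any integer $N\in[B^2,\exp(\cL^2)]$ and real $\alpha$,
$$
\sum_{0\le n<N}(\vartheta(n)-\Psi_Q(n))\e(n\alpha)\ll NQ^{-1/3},
$$
unless $|\alpha-a/q|\le Q/N$ for a reduced fraction $a/q$ with $q\le Q$ and $q_1\mid q$.
\end{lemma}

\begin{proof}
By Page's theorem \cite[Chapter 14]{Dav}, there is an absolute $c'>0$ such that at most one real primitive character of conductor at most $Q$ has an $L$-function with a real zero exceeding $1-c'/\log Q$. Let $q_1$ be its conductor. It tends to infinity because no fixed $L$-function vanishes near $1$. For small $c$, the prime number theorem for progressions \cite[Chapter 20]{Dav} gives
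$$
\sum_{n\le x,\ n\equiv a\ (\mathrm{mod}\ q)}\vartheta(n)=\frac{x}{\varphi(q)}+O(NQ^{-3})
$$
whenever $0\le x\le N$, $q\le Q$, $q_1\nmid q$ and $\gcd(a,q)=1$.

Suppose that $\alpha=a/q+\beta$ for such $a,q$, with $|\beta|\le Q/N$. By partial summation, the sum involving $\vartheta$ is
$$
\frac{\mu(q)}{\varphi(q)}\sum_{0\le n<N}\e(n\beta)+O(N/Q).
$$
The sum involving $\Psi_Q$ has the same main term and error $O(Q^3)$, since fractions with denominators at most $Q$ are $Q^{-2}$-separated.

Suppose instead that no fraction with denominator at most $Q$ is within $Q/N$ of $\alpha$. Then the sum involving $\Psi_Q$ is $O(N/Q+Q^3)$. Dirichlet's theorem gives a reduced fraction with $|\alpha-a/q|\le q^{-2}$ and $Q<q\le N/Q$. So Vinogradov's estimate \cite[Chapter 25]{Dav} bounds the sum involving $\vartheta$ by $O(NQ^{-1/2}(\log N)^4)$.
\end{proof}

\section{The Uniformity of Primes on a Logarithmic Scale}\label{sec:unif}

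Fix an integer $k\ge1$ and real numbers $0<\gamma<1/(2k)$ and $K\ge1$. Implied constants in this section may depend on them. Let
\begin{equation}\label{eq:P}
P_1,\ldots,P_k\in[B^\gamma,B^{1/(2k)}],
\end{equation}
and let $\cX_i$ be the set of primes in $(P_i,2P_i]$. Let $a_1,\ldots,a_k$ be non-zero integers with $|a_i|\le k$. Choose $x_i^{(0)},x_i^{(1)}\in\cX_i$ uniformly and independently, and put
$$
u_i^{(\iota)}=a_i\log x_i^{(\iota)},\qquad u^{(\omega)}=u_1^{(\omega_1)}+\cdots+u_k^{(\omega_k)}.
$$
For a bounded measurable $f:\R\to\mathbb C$ of compact support, define
\begin{equation}\label{eq:box}
\bn{f}^{2^{k+1}}=\E\Big|\int_\R\prod_{\omega\in\{0,1\}^k}\mathcal C^{\omega_1+\cdots+\omega_k}f(t+u^{(\omega)})\,dt\Big|^2,
\end{equation}
where $\mathcal C$ is complex conjugation. This is the box norm of $f(t+u_1+\cdots+u_k)$ as a function of $k+1$ variables, so it satisfies the triangle inequality; see \cite[Appendix B]{GT}. By H\"older's inequality, $\bn f\le\|f\|_{L^{2^k}(\R)}$.

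\begin{theorem}\label{thm:unif}
Let $B\le X\le B^k$ and $I=[\log X-K,\log X+K]$, and put
$$
f(t)=(\vartheta(\fl{e^t})-1)\one_I(t).
$$
Then $\bn f=o(1)$ as $B\to\infty$, uniformly in $X$, the $P_i$ and the $a_i$.
\end{theorem}

\begin{proof}
Let $\eps>0$ and $s=k+1$, and take $w$ from Lemma~\ref{lem:gowers} with $A=2^s+1$. Put $g=\vartheta-\Lambda_w$ and write $f=f_1+f_2$, where
$$
f_1(t)=g(\fl{e^t})\one_I(t),\qquad f_2(t)=(\Lambda_w(\fl{e^t})-1)\one_I(t).
$$
It suffices to show that both parts have norm $O(\eps)+o(1)$. Only the terms $o(1)$ will depend on $\eps$ and $w$. For large $B$ we have $g(n)\ll\cL$ for $n\ll X$.

\emph{Step 1: the periodic part.} The function $y\mapsto\Lambda_w(\fl y)-1$ is bounded, has period $W$ and has mean zero. By Fej\'er's theorem, it is within $\eps$ in $L^{2^k}$-mean of a trigonometric polynomial $T(y)$ that has no constant term and does not depend on $B$. For large $B$ this gives $\|f_2-T(e^t)\one_I\|_{L^{2^k}}\ll\eps$. So it is enough to show that $\bn{\e(\beta e^t)\one_I}=o(1)$ for each fixed $\beta\ne0$.

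For this function, the integral in \eqref{eq:box} is
$$
\int_{I'}\e\Big(\beta e^t\prod_{i=1}^k\big(1-\exp(u_i^{(1)}-u_i^{(0)})\big)\Big)\,dt
$$
after a translation of $t$, where $I'$ is a subinterval of $I$. If the $i$-th factor is smaller than $\cL^{-2}$ in absolute value, then $x_i^{(1)}-x_i^{(0)}\ll P_i\cL^{-2}$, which has probability $O(1/\cL)$. If no factor is that small, integration by parts bounds the integral by $O(\cL^{2k}/(|\beta|X))$. Hence $\bn{f_2}\ll\eps+o(1)$.

\emph{Step 2: passing to short intervals.} For compactly supported probability measures $\lambda_0,\ldots,\lambda_k$ on $\R$, put
$$
M(\lambda_0,\ldots,\lambda_k)=\int_\R\E\prod_{\omega\in\{0,1\}^{s}}f_1\big(t+v_0^{(\omega_0)}+\cdots+v_k^{(\omega_k)}\big)\,dt,
$$
where the $v_i^{(\iota)}$ are independent and $v_i^{(\iota)}$ has law $\lambda_i$. From now on, $\lambda_0$ is the uniform measure on $[0,\delta]$, where $\delta=X^{-3/5}$, and $\lambda_i$ is the law of $u_i^{(0)}$ for $i\ge1$. If a real function $h$ is supported in an interval of length $2K$, then
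$$
\Big(\int h(t)\,dt\Big)^2\le(2K+1)\int\Big(\int h(t+v)\,d\lambda_0(v)\Big)^2dt.
$$
Therefore $\bn{f_1}^{2^s}\ll M(\lambda_0,\lambda_1,\ldots,\lambda_k)$.

We now replace $\lambda_1,\ldots,\lambda_k$ by $\lambda_0$ in turn. Whatever the other measures are, Plancherel's theorem gives
$$
M(\ldots,\lambda_i,\ldots)=\frac1{2\pi}\E\int_\R|\widehat h(\tau)|^2|\widehat{\lambda_i}(\tau)|^2\,d\tau,
$$
where $h$ is a product of $2^k$ translates of $f_1$ determined by the other variables, and the transforms are taken with the kernel $e^{-i\tau t}$. The step function $h$ has $O(X)$ jumps, has size $\cL^{O(1)}$, and is supported in an interval of length $2K$. Thus $\widehat h(\tau)\ll X\cL^{O(1)}/|\tau|$, and the range $|\tau|>X^3$ contributes $o(1)$. For $1/\delta<|\tau|\le X^3$ we have $P_i\le|a_i\tau|\le P_i^{O(1)}$. There Lemma~\ref{lem:VK} saves any power of $\cL$ in $\widehat{\lambda_i}(\tau)$, so this range also contributes $o(1)$. For $|\tau|\le1/\delta$ we have $|\widehat{\lambda_i}(\tau)|^2\le1\le2|\widehat{\lambda_0}(\tau)|^2$. Hence
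$$
M(\ldots,\lambda_i,\ldots)\le2M(\ldots,\lambda_0,\ldots)+o(1),
$$
and after $k$ replacements we obtain
\begin{equation}\label{eq:local}
\bn{f_1}^{2^s}\ll M(\lambda_0,\ldots,\lambda_0)+o(1).
\end{equation}

\emph{Step 3: linearisation.} In $M(\lambda_0,\ldots,\lambda_0)$ we may remove the cutoffs $\one_I$ and integrate over $t\in I$, with an error $O(\delta\cL^{2^s})$. Put $x=e^t$. For $v_0,\ldots,v_k\in[0,\delta]$,
$$
e^{t+v_0+\cdots+v_k}=x+xv_0+\cdots+xv_k+O(X^{-1/5}).
$$
Since $xv_0$ is uniform in an interval of length at least $1$, the error term affects the integer part with probability $O(X^{-1/5})$. Let $N=\fl{\delta x}$. Replacing the range $[0,\delta x]$ of each $xv_i$ by $[0,N)$ costs $O(\cL^{2^s}/N)$. Consequently,
\begin{equation}\label{eq:Delta}
M(\lambda_0,\ldots,\lambda_0)=\int_{e^{-K}X}^{e^KX}\Delta(x)\frac{dx}{x}+o(1),
\end{equation}
where
$$
\Delta(x)=\E\prod_{\omega\in\{0,1\}^s}g\Big(\Big\lfloor x+\sum_{i=0}^k\big(\beta_i^{(\omega_i)}+n_i^{(\omega_i)}\big)\Big\rfloor\Big),
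$$
with independent uniform $\beta_i^{(\iota)}\in[0,1)$ and $n_i^{(\iota)}\in\{0,\ldots,N-1\}$.

For each $i$, this is an average of squares of averages over $(\beta_i,n_i)$. By the Cauchy--Schwarz inequality, it does not decrease when we identify $\beta_i^{(0)}$ with $\beta_i^{(1)}$. Doing so for each $i$ in turn, we find an integer $m\in(x-1,x+s)$ such that
\begin{equation}\label{eq:cube}
\Delta(x)\le N^{-2s}\sum_{0\le n_i^{(\iota)}<N}\ \prod_{\omega\in\{0,1\}^s}g\Big(m+\sum_{i=0}^kn_i^{(\omega_i)}\Big).
\end{equation}
All the arguments of $g$ lie in $I_x=(x-1,x-1+H]$, where $H=2se^KX^{2/5}$. Replace $g$ by $g\one_{I_x}$, regarded as a function on $\Z/N'\Z$ with $N'=\lceil4H\rceil$. If one pair $n_i^{(0)},n_i^{(1)}$ is fixed, the remaining sum in \eqref{eq:cube} is a sum of squares, because $s\ge2$. So we may extend the ranges of the pairs, one after another, to all of $\Z/N'\Z$ without decreasing the sum. Parallelepipeds modulo $N'$ with vertices in $I_x$ are parallelepipeds in $\Z$, and so the extended sum equals $(N')^{s-1}\|g\one_{I_x}\|_{U^s(\Z)}^{2^s}$. As $N$, $N'$ and $H$ have the same order,
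$$
\Delta(x)\ll\|g\|_{U^s(I_x)}^{2^s}.
$$

Apply Lemma~\ref{lem:gowers} in $O(1)$ dyadic ranges. It gives $\Delta(x)\ll\eps^{2^s}$ outside a set of measure $o(X\cL^{-2^s})$, on which we use $\Delta(x)\ll\cL^{2^s}$. Now \eqref{eq:local} and \eqref{eq:Delta} give $\bn{f_1}\ll\eps+o(1)$.
\end{proof}

\section{The Number of Right-Truncatable Primes}\label{sec:right}

We prove that any fixed collection of right truncations are prime asymptotically independently. Let $J$ be a non-empty finite set of positive integers with largest element $k$. Denote by $R_J(b)$ the number of integers $0\le n<b^k$ such that $\fl{n/b^{k-j}}$ is prime for all $j\in J$. For $J=\{1,\ldots,k\}$ this is $R_k(b)$.

\begin{theorem}\label{thm:right}
There is a set $\mathcal B$ of positive integers of density one such that, for every fixed $J$,
$$
R_J(b)=(1+o(1))\,b^k\prod_{j\in J}\frac1{j\log b}
$$
as $b\to\infty$ in $\mathcal B$.
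\end{theorem}

Taking for $J$ a block of consecutive integers, we obtain chains.

\begin{corollary}
Let $a,\ell\ge1$ be integers. In almost every base there is a chain of $\ell$ primes whose first term has $a$ digits.
\end{corollary}

\begin{proof}
Take $J=\{a,\ldots,a+\ell-1\}$. By the Brun--Titchmarsh inequality, the chains whose first term is less than $b^{a-1}$ number $O(b^{a+\ell-2})$, which is negligible compared with the main term.
\end{proof}

\subsection{Correlations of the majorant}
We keep the notation $\gamma$, $P_i$, $\cX_i$ of Section~\ref{sec:unif}, and add
$$
P_0=\frac{B}{2^kP_1\cdots P_k},\qquad\cX_0=\Z\cap(P_0,2^{k+1}P_0],\qquad\cX=\cX_0\times\cdots\times\cX_k.
$$
Note that $P_0\gg B^{1/2}$. For $x\in\cX$ put $y_i=x_i/P_i\in[1,2^{k+1}]$. Given a permutation $j_0,\ldots,j_k$ of $0,\ldots,k$, define
\begin{equation}\label{eq:rho}
\rho_i(x)=(2^{-k}B)^{j_i}\prod_{v=0}^ky_v^{j_i-j_v},\qquad0\le i\le k.
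\end{equation}
Thus $\rho_i$ involves every coordinate of $x$ except $x_i$. As before, $x^{(0)},x^{(1)}$ are independent and uniform in $\cX$, and all estimates are uniform in the range \eqref{eq:P}.

\begin{lemma}\label{lem:forms}
There is $\theta=\theta(k,\gamma)\in(0,1/2)$ such that the function $\nu$ of Lemma~\ref{lem:selberg} with $D=B^\theta$ has the following property. Let $\Omega_0$ be a fixed bounded interval of positive length. Let $r_1,\ldots,r_n$ be any subfamily of the $\rho_i(x^{(\omega)})$ with $j_i\ge1$ and $\omega_i=0$, and put
$$
Z=\E_{t\in\Omega_0}\prod_{m=1}^n\nu(\fl{e^tr_m}).
$$
Then $\E Z^2=1+o(1)$.
\end{lemma}

\begin{proof}
We have $n\le n_0$, where $n_0=k2^k$. Put $\gamma'=\gamma/(8k+8)$ and $\theta=\gamma'/(20n_0^2)$. Call $(x^{(0)},x^{(1)})$ \emph{generic} if
\begin{equation}\label{eq:generic}
|h_1r_1+\cdots+h_nr_n|\ge B^{1/2}
\end{equation}
for all non-zero $h\in\Z^n$ with $\max|h_m|\le D^{6n_0}$.

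Each $r_m$ is a Laurent monomial in the $2k+2$ variables $y_v^{(\iota)}$, with exponents in $[-k,k]$ and coefficient $\gg B$. These monomials are distinct, since $\rho_i(x^{(\omega)})$ involves exactly the variables $y_v^{(\omega_v)}$ with $v\ne i$. Fix $h\ne0$, and multiply $\sum h_mr_m$ by the $k$-th power of the product of all the variables, which is a bounded factor. The result is a polynomial of degree at most $2k$ in each variable, with a coefficient $\gg B$. Apply Lemma~\ref{lem:small} with $\eta=B^{-\gamma'}$ and $\kappa\ll\eta\cL$. Since $\eta^{4k(k+1)}\ge B^{-1/4}$, inequality \eqref{eq:generic} fails with probability $O(B^{-\gamma'}\cL)$. We always have $0\le Z\le D^{3n_0}$. So the non-generic pairs contribute
$$
\ll D^{6n_0^2+6n_0}B^{-\gamma'}\cL=o(1)
$$
to $\E Z^2$.

Now fix a generic pair and $d_1,\ldots,d_n\le D^2$. For $0<\max|h_m|\le D^{4n_0}$, clearing denominators and using \eqref{eq:generic} gives $|\sum h_mr_m/d_m|\ge B^{1/4}$. Hence
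$$
\E_{t\in\Omega_0}\e\Big(e^t\sum_mh_mr_m/d_m\Big)\ll B^{-1/4}.
$$
An integer $d$ divides $\fl y$ exactly when the fractional part of $y/d$ is less than $1/d$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the proportion of $t\in\Omega_0$ with $d_m\mid\fl{e^tr_m}$ for all $m$ is therefore
$$
\frac1{d_1\cdots d_n}+O\big(D^{-4n_0}+D^{4n_0^2}B^{-1/4}\big)=\frac1{d_1\cdots d_n}+O(D^{-4n_0}).
$$
Expanding each $\nu$ as in Lemma~\ref{lem:selberg}, we get $Z=1+O(D^{-n_0})$.
\end{proof}

\subsection{A mean square estimate}
Fix $J$ and $0<\sigma<1/2$, and put
$$
S(b)=\int_\sigma^1\Big(\prod_{j\in J}\vartheta(\fl{\xi b^j})-1\Big)\,d\xi.
$$

\begin{lemma}\label{lem:mean}
We have $\E_{x\in\cX}S(x_0x_1\cdots x_k)^2=o(1)$.
\end{lemma}

\begin{proof}
Implied constants may depend on $k$, $\gamma$ and $\sigma$. Write
$$
b=x_0\cdots x_k=2^{-k}By_0\cdots y_k.
$$
Let $K=\log(1/\sigma)+k(k+1)$ and $I_j=[j\cL-K,j\cL+K]$. Then $\log(\xi b^j)\in I_j$ for $\sigma\le\xi\le1$ and $1\le j\le k$. Use the identity
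$$
\prod_{j\in J}z_j-1=\sum_{l\in J}(z_l-1)\prod_{j\in J,\ j<l}z_j
$$
and substitute $\xi=e^t$. This expresses $S(b)$ as a sum over $l\in J$ of integrals
$$
T(b)=\int_\R\prod_{j=0}^kF_j(t+j\log b)\,dt.
$$
Here $F_0(t)=e^t\one_{[\log\sigma,0]}(t)$ and $F_l(t)=(\vartheta(\fl{e^t})-1)\one_{I_l}(t)$, and every other $F_j(t)$ is either $\one_{I_j}(t)$ or $\vartheta(\fl{e^t})\one_{I_j}(t)$. It suffices to show that $\E\,T(b)^2=o(1)$ for each $l$.

Choose the permutation in \eqref{eq:rho} with $j_0=l$. Replacing $t$ by $t-\sum_vj_v\log y_v$ gives
$$
T(b)=\int_\R\prod_{i=0}^kG_i(t,x)\,dt,\qquad G_i(t,x)=F_{j_i}(t+\log\rho_i(x)).
$$
The function $G_i$ does not depend on $x_i$. Since $\log\rho_i(x)=j_i\cL+O(1)$, each $G_i$ vanishes for $t$ outside a fixed bounded interval $\Omega_0$. Take $\nu$ as in Lemma~\ref{lem:forms}. Put $N_i(t,x)=\nu(\fl{e^t\rho_i(x)})$ if $j_i\ge1$, and $N_i=1$ if $j_i=0$. For $t\in\Omega_0$ the arguments of $\nu$ lie between $D+1$ and $O(B^k)$, so Lemma~\ref{lem:selberg} gives $G_i\ll N_i$.

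Apply Lemma~\ref{lem:GvN} with $\Omega=\Omega_0^2$ and
$$
g_i=c\,G_i(t,x)G_i(t',x),\qquad\nu_i=N_i(t,x)N_i(t',x),
$$
where $c>0$ is a small constant. By Lemma~\ref{lem:forms}, its hypothesis holds with $\eps=o(1)$. We obtain
$$
\big(\E\,T(b)^2\big)^{2^k}\ll\E\Big(\int_\R\prod_{\omega:\ \omega_0=0}F_l\big(t+\log\rho_0(x^{(\omega)})\big)\,dt\Big)^2+o(1).
$$
Up to a term independent of $x$, we have $\log\rho_0(x)=\sum_{i=1}^k(l-j_i)\log x_i$. So the expectation on the right is $\bn{F_l}^{2^{k+1}}$, formed with the non-zero integers $a_i=l-j_i$. It is $o(1)$ by Theorem~\ref{thm:unif} with $X=B^l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:right}}
Let $\cG$ be the set of $b\in(B,2B]$ with at least $k$ distinct prime factors in $(2B^\gamma,B^{1/(2k)}]$. The reciprocals of the primes in this interval sum to $\log(1/(2k\gamma))+o(1)$. So if $\gamma$ is small in terms of $k$ and $B$ is large, the Tur\'an--Kubilius inequality shows that $\cG$ omits $O(B/\log(1/\gamma))$ integers of $(B,2B]$, with an absolute implied constant.

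Each $b\in\cG$ equals $x_0\cdots x_k$ with $x\in\cX$, for some choice of powers of two $P_1,\ldots,P_k$ satisfying \eqref{eq:P}. There are $O(\cL^k)$ choices, and each set $\cX$ has $O_{k,\gamma}(B\cL^{-k})$ elements. By Lemma~\ref{lem:mean},
$$
\sum_{b\in\cG}S(b)^2=o(B).
$$
Since $\gamma$ can be taken arbitrarily small, it follows that $|S(b)|\le\sigma$ for almost all $b$.

If $n=\fl{\xi b^k}$, then $\fl{\xi b^j}=\fl{n/b^{k-j}}$. Hence $R_J(b)/b^k$ is the measure of the set of $\xi\in[0,1)$ such that $\fl{\xi b^j}$ is prime for all $j\in J$. For $\xi\ge\sigma$ we have $\log\fl{\xi b^j}=j\log b+O_\sigma(1)$.

Consider $\xi<\sigma$, with $b$ large in terms of $\sigma$. For the least $j\in J$, there are $O(\sigma b^j/\log b)$ possible primes $\fl{\xi b^j}$. If $j<j'$ are consecutive in $J$, then $\fl{\xi b^j}$ confines $\fl{\xi b^{j'}}$ to $b^{j'-j}$ consecutive integers. By the Brun--Titchmarsh inequality, $O(b^{j'-j}/\log b)$ of these are prime. So the values $\xi<\sigma$ contribute measure $O_k(\sigma(\log b)^{-|J|})$. Altogether,
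$$
\frac{R_J(b)}{b^k}\prod_{j\in J}(j\log b)=(1+o(1))(1-\sigma+S(b))+O_k(\sigma),
$$
and this is $1+O_k(\sigma)$ for almost all $b$.

Thus, for each $m\ge1$, there is a set $\mathcal B_m$ of density one on which the left side is within $1/m$ of $1$ for all $J\subseteq\{1,\ldots,m\}$. We may assume that these sets decrease. Choose $B_1<B_2<\cdots$ such that $\mathcal B_m$ omits at most $Y/m$ integers up to $Y$ whenever $Y\ge B_m$. Then $\mathcal B=\bigcup_m\big(\mathcal B_m\cap[B_m,B_{m+1})\big)$ has the required properties.\qed

\section{The Number of Left-Truncatable Primes}\label{sec:left}

Deleting digits from the left leads to the moduli $b^m$. Different bases then detect essentially different frequencies of $\vartheta$. For this reason ordinary Fourier analysis suffices, and the length may grow with the base.

\begin{theorem}\label{thm:left}
For almost all $b$ we have, simultaneously for all $1\le k\le(\log b)^{1/9}$,
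$$
L_k(b)=\left(1+O\Big(\frac{k\log\log b}{\log b}\Big)\right)\left(\frac b{\varphi(b)}\right)^{k-1}\frac{b^k}{k!(\log b)^k}.
$$
\end{theorem}

In this section the implied constants are absolute. We put
$$
k_0=(\log2B)^{1/9},\qquad\eta=\exp(-\cL^{1/8}),
$$
and for an integer $1\le m<k_0$ we write $N=2(2B)^{m+1}$.

\begin{lemma}\label{lem:measure}
Let $\cE$ be the set of $\alpha\in[0,1)$ for which the inequality
\begin{equation}\label{eq:frac}
\|\alpha b^m\|\le\eta^{-2}B^{-1}
\end{equation}
has at least $\eta B$ integer solutions $b\in(B,2B]$. Then $\cE$ has measure at most $\eta^{-O(m^3)}/N$.
\end{lemma}

\begin{proof}
Let $Y=\lceil4m/\eta\rceil\le\eta^{-2}$. Cover the integers of $(B,2B]$ by at most $2B/Y$ disjoint blocks $\{z,\ldots,z+Y-1\}$ with $B<z\le2B$. The blocks with at most $m$ solutions contain at most $\eta B/2$ solutions in total. So for $\alpha\in\cE$, at least $\eta B/(2Y)$ blocks contain $m+1$ distinct solutions $z+y_0,\ldots,z+y_m$. Let $\cE(z,y)$ be the set of $\alpha\in[0,1)$ for which these $m+1$ given numbers are solutions. Integrating over $\alpha$, we get
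$$
\operatorname{meas}\cE\le4\eta^{-1}Y^{m+1}\max_{z,y}\operatorname{meas}\cE(z,y).
$$

Fix $z$ and $0\le y_0<\cdots<y_m<Y$. The equations
$$
(z+y_i)^m=\sum_{l=0}^my_i^l\binom mlz^{m-l},\qquad0\le i\le m,
$$
form a linear system for the numbers $\binom mlz^{m-l}$, with Vandermonde determinant $V\ge1$. Put $q=m!V$. By Cramer's rule, each of $q,qz,\ldots,qz^m$ is an integer combination of the $(z+y_i)^m$, with coefficients of size at most $Y^{O(m^2)}$. So for $\alpha\in\cE(z,y)$,
$$
\|q\alpha z^l\|\le\eta^{-O(m^2)}/B,\qquad0\le l\le m.
$$
This leaves at most $\eta^{-O(m^2)}$ possibilities for each of the first $m+1$ digits in base $z$ of the fractional part of $q\alpha$. Multiplication by $q$ preserves measure on $\R/\Z$. Thus $\cE(z,y)$ has measure at most $(\eta^{-O(m^2)}/B)^{m+1}$, which proves the lemma.
\end{proof}

Let $M_b(n)=\frac b{\varphi(b)}\one_{\gcd(n,b)=1}$, and define
$$
V_m(b)=\E_{0\le a<b^m}\big|\E_{0\le d<b}\,\vartheta(a+db^m)-M_b(a)\big|^2.
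$$

\begin{lemma}\label{lem:var}
For all but $o(B)$ integers $b\in(B,2B]$, we have $V_m(b)\le\eta^{1/2}$ for every $1\le m<k_0$.
\end{lemma}

\begin{proof}
Take $Q$ and $q_1$ from Lemma~\ref{lem:exp}. Let $\cG$ consist of the $b\in(B,2B]$ that are not divisible by the product of the primes dividing $q_1$, or of all $b\in(B,2B]$ if $q_1$ does not exist. This product is at least $q_1/4$, so $\cG$ omits $o(B)$ integers.

Fix $m$. Put $f=(\vartheta-\Psi_Q)\one_{[0,N)}$ and $\widehat f(\alpha)=\sum_nf(n)\e(n\alpha)$. Expanding the square gives $\sum_{0\le n<N}\Psi_Q(n)^2\ll N\log Q+Q^4$, and so $\sum_nf(n)^2\ll N\cL^4$. With $H=\lceil\eta B\rceil$, define the averaging operator
$$
A_bg(n)=\E_{0\le d<H}\,g(n+db^m).
$$
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\frac1B\sum_{b\in\cG}\sum_{n\in\Z}|A_bf(n)|^2\le\int_0^1|\widehat f(\alpha)|^2\kappa(\alpha)\,d\alpha,
\end{equation}
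where $\kappa(\alpha)=B^{-1}\sum_{b\in\cG}\min\{1,(2H\|\alpha b^m\|)^{-2}\}$.

For $\alpha\notin\cE$ we have $\kappa(\alpha)\le2\eta$. The same bound holds if $\alpha$ is one of the exceptions in Lemma~\ref{lem:exp}. Indeed, in that case $q\nmid b^m$ for $b\in\cG$, whence $\|\alpha b^m\|\ge1/Q-Q/B\ge1/(2Q)$. By Lemmas~\ref{lem:exp} and~\ref{lem:measure}, the remaining $\alpha$ contribute
$$
\ll NQ^{-2/3}\eta^{-O(m^3)}\le NQ^{-2/3}\exp(O(\cL^{11/24}))\ll\eta N.
$$
So \eqref{eq:parseval} is $O(\eta N\cL^4)$.

For a square-free $q\le Q$, we have $A_bc_q=c_q$ if $q\mid b$, and $A_bc_q\ll\varphi(q)q/H$ otherwise. Also $M_b=\sum_{q\mid b}\mu(q)c_q/\varphi(q)$, by multiplicativity. Hence
$$
A_b\Psi_Q(n)=M_b(n)-\sum_{q\mid b,\ q>Q}\frac{\mu(q)}{\varphi(q)}c_q(n)+O(Q^2/H).
$$
By orthogonality, the mean square of the last sum over $n$ modulo $b$ is at most $\sum_{q\mid b,\,q>Q}1/\varphi(q)$. On average over $b\in(B,2B]$, this is $O(1/Q)$. For $0\le n<b^{m+1}$ we have $A_b\vartheta(n)=A_bf(n)+A_b\Psi_Q(n)$. Therefore
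$$
\frac1B\sum_{b\in\cG}\E_{0\le n<b^{m+1}}|A_b\vartheta(n)-M_b(n)|^2\ll2^m\eta\cL^4.
$$

Finally, $M_b(a+db^m)=M_b(a)$, and replacing $\vartheta$ by $A_b\vartheta$ changes the average $\E_{0\le d<b}\,\vartheta(a+db^m)$ by $O(\eta\cL^2)$. By the Cauchy--Schwarz inequality, $B^{-1}\sum_{b\in\cG}V_m(b)\ll2^m\eta\cL^4$. The sum of these bounds over $m<k_0$ is $o(\eta^{1/2})$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left}]
Let $B$ run through the powers of two, let $b\in(B,2B]$ satisfy the conclusion of Lemma~\ref{lem:var}, and let $1\le m<k_0$. With at most $\eta^{1/4}b^m$ exceptions, the integers $0\le a<b^m$ coprime to $b$ satisfy
$$
\sum_{0\le d<b}\vartheta(a+db^m)=(1+O(\eta^{1/8}))\frac{b^2}{\varphi(b)}.
$$
The digits $d\le b/\cL^3$ give $O(b/\cL^3)$ primes and contribute $O(b/\cL)$ to this sum. For the other digits, $\log(a+db^m)=(m+1)\log b+O(\log\cL)$. So for each non-exceptional $a$, the number of non-zero digits $d$ with $a+db^m$ prime is
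$$
\left(1+O\Big(\frac{\log\cL}{\cL}\Big)\right)\frac{b^2}{(m+1)\varphi(b)\log b}.
$$

Let $T_m$ count the left-truncatable primes with $m$ digits that are coprime to $b$. Then $T_m=L_m(b)$ for $m\ge2$, and both $T_1$ and $L_1(b)$ are $(1+O(1/\cL))b/\log b$. The primes counted by $T_{m+1}$ are exactly the primes $a+db^m$ with $1\le d<b$ and $a$ counted by $T_m$. Thus
$$
T_{m+1}=\left(1+O\Big(\frac{\log\cL}{\cL}\Big)\right)\frac{b^2\,T_m}{(m+1)\varphi(b)\log b}+O(\eta^{1/4}b^{m+1}).
$$
Put $E_m=(b/\varphi(b))^{m-1}b^m/(m!(\log b)^m)$. For $m\le k_0$ we have
$$
E_m\ge(k_0\log b)^{-k_0}b^m\ge\eta^{1/8}b^m.
$$
So, for $m+1\le k_0$,
$$
\frac{T_{m+1}}{E_{m+1}}=\left(1+O\Big(\frac{\log\cL}{\cL}\Big)\right)\frac{T_m}{E_m}+O(\eta^{1/8}).
$$
Since $k_0\log\cL=o(\cL)$, iteration gives $T_k/E_k=1+O(k\cL^{-1}\log\cL)$ for all $k\le k_0$.
\end{proof}

\section{Open Questions}\label{sec:open}

Both proofs rely on averaging over the base. The proof of Theorem~\ref{thm:right} also needs the base to have many prime factors.

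\begin{question}
Does \eqref{eq:R} hold as $b\to\infty$ through all integers, or at least through almost all primes?
\end{question}

Lemma~\ref{lem:gowers} is qualitative, so we obtain no explicit rate of growth for the length of right-truncatable primes.

\begin{question}
Is there $c>0$ for which one can prove, unconditionally, that almost every base $b$ has a right-truncatable prime with at least $(\log b)^c$ digits?
\end{question}

The methods of Sections~\ref{sec:right} and~\ref{sec:left} do not combine in an obvious way.

\begin{question}
As the base varies, are there primes with arbitrarily many digits that are both left- and right-truncatable?
\end{question}

Finally, the infinite forms of the problems in \cite{vdP} and \cite{MS} remain open.

\begin{question}
Is every chain of primes in a fixed base finite? Is every consecutive irreducible polynomial sequence over a fixed finite field finite?
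\end{question}

\end{document}
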